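\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Playing games with more than two strategies in quantum mechanical settings:\\
Necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf A quantum game can be compared with a classical game only if it
contains that game. For $N$ players with two strategies and one qubit
each, the shared states that allow this are known: they are the flat
states, whose amplitudes in some product basis have equal moduli, and
they reproduce both pure and mixed classical strategies by unitary
operations \cite{SOI,OSI,KK}. Here we treat players with any number
$d$ of strategies, each holding a $d$-level system. We show that a
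state of full local rank reproduces the pure and the mixed strategies
only if every player has two, four or eight strategies, and we derive
the necessary and sufficient condition on the state. The three cases
correspond to the complex numbers, the quaternions and the octonions.
If only pure strategies are required, flatness remains necessary and
sufficient for three strategies, although the players' operators need
not commute. This is the exact limit of the flatness condition: for
every $d\ge4$ and $N\ge3$ we construct states that reproduce the pure
strategies and are not flat in any product basis.}

\medskip

In the scheme of Eisert, Wilkens and Lewenstein \cite{EWL}, players
act locally on an entangled state and a referee assigns payoffs by a
joint measurement. Shimamura, \"Ozdemir and Imoto asked which states
can be used if the classical game is to be recovered inside the
scheme \cite{SOI,OSI}. For qubits they found that (i) the two
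operators of each player differ by a Pauli operator, up to a phase and
a choice of basis, (ii) real linear combinations of these operators
are unitary and reproduce the mixed strategies, and (iii) the state
must be flat. Kruszynska and Kraus obtained the same class under the
name of locally maximally entangleable states \cite{KK}. These
arguments use the fact that a player has only one relative operator,
which can be diagonalized.

Later work has gone in two directions. One keeps the game and
increases the number of strategies. Bolonek-Laso\'n constructed
two-player schemes in which the classical strategies are assumed to
commute, and found numerically that with three strategies they do not
realize all mixed strategies by unitary operators \cite{BL1,BL2}. The
other lets the parties coordinate, so that each local operator may
depend on the whole message \cite{TMM,PRT}. Pauwels and G\"uhne
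extended the flatness condition to coordinated commuting reflections
on qubits, and proved that some four-qubit states admit no encoding at
all \cite{PG}. Eisfeld, Kampermann and Wyderka obtained existence and
impossibility results in higher dimensions \cite{EKW}. Players in a
game cannot coordinate in this way. For independent choices, the only
characterization known to us is the one for qubits.

In this paper we determine (i) which operators and states reproduce a
classical game together with its mixed strategies, for any numbers of
players and strategies, when the state has full local rank, and (ii)
for which numbers of strategies flatness is the condition for
reproducing the pure strategies. We assume no commutation relation or
group structure for the operators.

\medskip
{\bf Definitions and model:} There are $N\ge2$ players. Player $j$ has
$d_j\ge2$ pure strategies $a_j=0,\ldots,d_j-1$ and holds a system
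$\mathbb{C}^{d_j}$. We write $D=d_1\cdots d_N$. The game has three
steps: (i) The referee distributes a state $\ket{\Psi}$. (ii) Each
player applies a unitary operator to his own system. (iii) The referee
makes a measurement whose $D$ outcomes are labelled by the profiles
$\vec a=(a_1,\ldots,a_N)$, and pays the corresponding entry of the
payoff table. Since the table is arbitrary, reproducing the payoffs
means reproducing the distribution of outcomes.

Let $\rho_j$ be the reduced state of player $j$ and $r_j$ its rank.
The state has {\it full local rank} if $r_j=d_j$ for all $j$. For
qubits this says only that each player is entangled with the rest.
The state is {\it flat} if there are orthonormal bases
$\{\ket{e^{(j)}_k}\}$ in which
\begin{equation}
\ket{\Psi}=\frac{1}{\sqrt D}\sum_{k_1,\ldots,k_N}
e^{i\phi_{k_1\ldots k_N}}\,
\ket{e^{(1)}_{k_1}}\cdots\ket{e^{(N)}_{k_N}} .
\label{flat}
\end{equation}

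\medskip
{\bf Reproducibility criteria:} Borrowing the terms of Bleiler
\cite{Bleiler}, we call $\ket{\Psi}$ {\it proper} if there are unitary
operators $\hat u_j^a$ and a measurement such that the output state
$\ket{\Phi_{\vec a}}=\hat u_1^{a_1}\otimes\cdots\otimes\hat
u_N^{a_N}\ket{\Psi}$ always gives the outcome $\vec a$. This is
possible exactly when the distinguishability condition of
Ref.~\cite{SOI} holds,
\begin{equation}
\braket{\Phi_{\vec a}}{\Phi_{\vec b}}=\delta_{\vec a\vec b}.
\label{dist}
\end{equation}
The $D$ output states then form a basis, and the referee must measure
in it. A mixed shared state would not help, because $D$ states with
orthogonal supports in dimension $D$ are pure. Let ${\cal S}_j$ be the
complex span of the operators $\hat u_j^{a\dagger}\hat u_j^b$ with
$a\ne b$. Then Eq.~(\ref{dist}) is equivalent to
\begin{equation}
\bra{\Psi}X_1\otimes\cdots\otimes X_N\ket{\Psi}=0
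\quad\mbox{whenever each $X_j\in\{I\}\cup{\cal S}_j$ and at least one
$X_j\in{\cal S}_j$.}
\label{corr}
\end{equation}

We call $\ket{\Psi}$ {\it complete} if the operators $\hat u_j^a$ can
be chosen so that, in addition, each mixed strategy $p$ of player $j$
is represented by a unitary operator $\hat w_j(p)$. This means that
$\hat w_j(p)=\hat u_j^a$ when $p$ is concentrated on $a$, and that the
operators $\hat w_1(p_1),\ldots,\hat w_N(p_N)$ give the outcome
$\vec a$ with probability $\prod_jp_j(a_j)$. No continuity or
linearity in $p$ is assumed. For qubits, proper states are complete
\cite{SOI}.

Define three spaces of matrices, of sizes $2$, $4$ and $8$:
\begin{equation}
{\cal G}_2={\rm span}\{\hat\sigma_z\},\qquad
{\cal G}_4={\rm span}\{\hat\sigma_x\otimes I,\,
\hat\sigma_y\otimes I,\,\hat\sigma_z\otimes I\},\qquad
{\cal G}_8=\{X:X^T=-X\}.
\label{G}
\end{equation}
The following statements are proved below.

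(A) {\it A state of full local rank is complete if and only if every
$d_j$ is $2$, $4$ or $8$ and, in suitable local orthonormal bases,
Eq.~(\ref{corr}) holds with ${\cal G}_{d_j}$ in place of
${\cal S}_j$.}

(B) {\it Suppose that each player has $d_j\le3$ or $r_j\le2$. Then the
state is proper if and only if it is flat.}

(C) {\it For every $N\ge3$ and $d_1=\cdots=d_N=d\ge4$ there are proper
states of full local rank that are not flat. For $d=4$ they can be
chosen complete.}

\medskip
{\bf Quantum operators and mixed strategies:} Let $\ket{\Psi}$ be
complete, and consider a player whose reduced state has full rank. We
drop his index. Let the others play a fixed pure profile, and let
$\ket{\Phi_a}$ be the output state when he plays $a$. If he applies
$\hat w(p)$, the output must be $\sum_ac_a\ket{\Phi_a}$ with
$|c_a|^2=p(a)$. Hence $\hat w(p)-\sum_ac_a\hat u^a$ annihilates the
support of $\rho$, which is the whole space. So for every $p$ there
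are coefficients such that
\begin{equation}
\hat w(p)=\sum_ac_a\hat u^a \ \mbox{ is unitary},\qquad |c_a|^2=p(a).
\label{w}
\end{equation}
The phases of the $c_a$ may depend on $p$ in any way.

First take $p$ uniform on two strategies $a,b$. Then
$\hat w^\dagger\hat w=I$ says that
$c_a^*c_b\,\hat u^{a\dagger}\hat u^b$ is anti-Hermitian. It is also
proportional to a unitary operator, so
$(\hat u^{a\dagger}\hat u^b)^2$ is a scalar. We may therefore choose
the irrelevant phases of $\hat u^1,\ldots,\hat u^{d-1}$ so that
\begin{equation}
J_a=\hat u^{0\dagger}\hat u^a\quad\mbox{satisfies}\quad
J_a^\dagger=-J_a,\quad J_a^2=-I\qquad(a\ge1).
\end{equation}
For distinct $a,b\ge1$, the operator
$\hat u^{a\dagger}\hat u^b=-J_aJ_b$ also has a scalar square. This
gives $J_aJ_b=\lambda J_bJ_a$ for a number $\lambda$. Since $J_a^2$
commutes with $J_b$, we have $\lambda=\pm1$.

Suppose that $J_a$ and $J_b$ commute, and take $p$ uniform on
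$\{0,a,b\}$. Now $\hat w^\dagger\hat w=I$ reads
\begin{equation}
i\,{\rm Im}(c_0^*c_a)\,J_a+i\,{\rm Im}(c_0^*c_b)\,J_b
-{\rm Re}(c_a^*c_b)\,J_aJ_b=0 .
\label{triple}
\end{equation}
By Eq.~(\ref{corr}), each of $J_a$, $J_b$ and $J_aJ_b$ has zero
expectation in $\rho$. The product of any two of them is, up to sign,
the third. They are thus orthonormal for the inner product
$\Tr[\rho X^\dagger Y]$, and the three coefficients in
Eq.~(\ref{triple}) vanish. The first two show that $c_a/c_0$ and
$c_b/c_0$ are real. Then $c_a^*c_b$ is real and nonzero, which
contradicts the third. We conclude that
\begin{equation}
J_aJ_b+J_bJ_a=-2\delta_{ab}I\qquad(a,b=1,\ldots,d-1).
\label{cliff}
\end{equation}

These are the Hurwitz--Radon relations \cite{Eckmann,Baez}. We use the
standard fact that $2m$ unitary operators obeying them generate a copy
of the algebra of $2^m\times2^m$ matrices, and that their irreducible
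representation is unique up to unitary equivalence. It follows that
$2^{\lfloor(d-1)/2\rfloor}$ divides $d$. This fails for $d=3,5,6,7$,
and for $d\ge9$ the power of two exceeds $d$. {\it Therefore the
player has $d=2$, $4$ or $8$ strategies.}

Conversely, suppose that Eq.~(\ref{dist}) holds and that every
player's operators obey Eq.~(\ref{cliff}). Then
\begin{equation}
\hat w(p)=\hat u^0\Big(\sqrt{p(0)}\,I+\sum_{a\ge1}\sqrt{p(a)}\,J_a\Big)
\end{equation}
is unitary. The output state is
$\sum_{\vec a}\prod_j\sqrt{p_j(a_j)}\,\ket{\Phi_{\vec a}}$, which has
the classical distribution of outcomes. {\it For states of full local
rank, Eqs.~(\ref{dist}) and (\ref{cliff}) are thus necessary and
sufficient for reproducing the game with its mixed strategies.}

\medskip
{\bf Entangled states and mixed strategies:} We now turn this into a
condition on the state alone. The space ${\cal S}$ of a player is
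spanned by the $J_a$ and the products $J_aJ_b$ with $a\ne b$. We
examine the three cases.

(i) For $d=2$, the operator $J_1$ has zero expectation and so is not a
scalar. Hence $J_1=i\hat\sigma_z$ in some basis, and
${\cal S}={\cal G}_2$.

(ii) For $d=4$, put $K_1=J_2J_3$, $K_2=J_3J_1$ and $K_3=J_1J_2$. These
operators anticommute, square to $-I$ and obey $K_1K_2=K_3$. They span
the traceless part of a copy of the $2\times2$ matrices. In some basis
their span is therefore ${\cal G}_4$, so ${\cal S}\supseteq{\cal G}_4$.
The choice $(J_1,J_2,J_3)=i(\hat\sigma_x,\hat\sigma_y,\hat\sigma_z)
\otimes I$ gives equality.

(iii) For $d=8$, the operators $J_1,\ldots,J_6$ act irreducibly and
are unique up to a change of basis. The product $J_1\cdots J_7$
commutes with them and is a scalar, so they determine $J_7$ up to
sign. Up to this sign, we may take the $J_a$ to be the real
antisymmetric matrices of left multiplication by the seven imaginary
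octonion units \cite{Baez}. The $28$ operators $J_a$ and $J_aJ_b$
$(a<b)$ are then antisymmetric. Any product of one to four distinct
$J$'s anticommutes with some $J_c$ and is traceless, so these $28$
operators are orthogonal for the trace inner product. Since
${\cal G}_8$ has dimension $28$, we obtain ${\cal S}={\cal G}_8$.

In each case ${\cal S}$ contains ${\cal G}_d$ in a suitable basis, so
the condition in (A) is necessary. In each case there are operators
obeying Eq.~(\ref{cliff}) with ${\cal S}={\cal G}_d$, so the condition
is also sufficient. {\it This proves (A).}

When no player has eight strategies, the condition can be solved
explicitly. Let ${\cal A}_j$ be the algebra of diagonal $2\times2$
matrices if $d_j=2$, and of all $2\times2$ matrices if $d_j=4$. Give
it the inner product $\tau(A^\dagger B)$, where $\tau$ is the trace
normalized by $\tau(I)=1$. We can identify $\mathbb{C}^{d_j}$ with
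${\cal A}_j$ so that ${\cal G}_{d_j}$ consists of the left
multiplications by traceless elements. The state becomes an element
$\Psi$ of ${\cal A}_1\otimes\cdots\otimes{\cal A}_N$, and the
condition says that $\tau(X\Psi\Psi^\dagger)=\tau(X)$ for every $X$ in
this algebra. That is,
\begin{equation}
\Psi\Psi^\dagger=I .
\label{unitary}
\end{equation}
{\it Up to local unitary operators, the solutions are exactly the
$N$-qubit unitary gates, regarded as vectors, that are diagonal on the
qubits of the two-strategy players.} If all players have two
strategies, the gate is diagonal and we recover the flat states of
Refs.~\cite{SOI,KK}. If all have four, the gate is arbitrary. For two
players the swap gate gives an example of full local rank.

Eight strategies also occur. Let $N\ge3$ be odd and take
\begin{equation}
\ket{\Psi}=\sum_{x=0}^{7}s_x\ket{x}^{\otimes N},\qquad
s_x>0,\quad\sum_xs_x^2=1 .
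\label{ghz}
\end{equation}
The expectation in Eq.~(\ref{corr}) is
$\sum_{x,y}s_xs_y\prod_j(X_j)_{xy}$. If some $X_j$ is the identity,
only $x=y$ contributes, and antisymmetric matrices have zero diagonal.
If every $X_j$ is antisymmetric, the summand changes sign under
$x\leftrightarrow y$. Hence this state is complete.

Two players, however, cannot use eight strategies with a state of full
local rank. Write $\ket{\Psi}=\sum_x\ket{x}\ket{R_x}$, with linearly
independent column vectors $R_x$. Taking
$X_1=\ket{x}\bra{y}-\ket{y}\bra{x}$ and all $X_2\in{\cal G}_8$ shows
that the matrix $R_x^*R_y^T-R_y^*R_x^T$ is symmetric for $x\ne y$.
Comparing its row and column spaces, we see that the plane spanned by
$R_x$ and $R_y$ is closed under complex conjugation. Intersecting two
such planes shows that $R_x$ is a real vector times a phase
$e^{i\theta_x}$. Symmetry then requires $\cos(\theta_x-\theta_y)=0$
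for all $x\ne y$, which is impossible for three indices. Full local
rank forces $d_1=d_2$ when $N=2$. {\it Thus two players can share a
complete state of full local rank if and only if both have two
strategies or both have four.}

\medskip
{\bf Quantum operators and pure strategies:} We now require only
Eq.~(\ref{dist}). Given an orthonormal basis $\{\ket{e_k}\}$ of
$\mathbb{C}^d$, define the {\it clock operators}
\begin{equation}
\hat Z^a=\sum_{k=0}^{d-1}\omega^{ak}\ket{e_k}\bra{e_k},\qquad
\omega=e^{2\pi i/d}.
\end{equation}
With three or more strategies a player's relative operators need not
commute, so in general they cannot be brought to this form by a change
of basis. We show instead that a player with $d\le3$ or $r\le2$ can
{\it replace} his operators by clock operators, while the state and
the other players' operators stay fixed.

For each player define a linear map from vectors to $d\times d$
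matrices by
\begin{equation}
L(v)=\sum_a\hat u^a\ket{v}\bra{a},\qquad
\Tr[L(v)^\dagger L(v)]=d\,\|v\|^2 .
\label{L}
\end{equation}
The matrix $M=(L_1\otimes\cdots\otimes L_N)(\Psi)$ has the output
states as its columns. As in Ref.~\cite{KK}, Eq.~(\ref{dist}) says
that $M$ is unitary. For clock operators the map is
\begin{equation}
L'(v)=E\;{\rm diag}\big(\sqrt d\,\braket{e_k}{v}\big)\,F,
\label{Lprime}
\end{equation}
where $E=\sum_k\ket{e_k}\bra{k}$ and $F_{ka}=\omega^{ka}/\sqrt d$ are
unitary.

Fix one player, and let $V$ be the support of his reduced state. The
maps $L_j$ are injective. A Schmidt decomposition of $\ket{\Psi}$
between this player and the rest therefore gives
$M=\sum_{x=1}^rA_x\otimes B_x$, where the $A_x$ form a basis of $L(V)$
and the $B_x$ are linearly independent. Call a family of matrices
{\it jointly diagonal} if there are unitary $Q,Q'$ such that every
member has the form $Q\Delta Q'$ with $\Delta$ diagonal. We use two
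theorems on a bipartite unitary operator
$\sum_{x=1}^rA_x\otimes B_x$ with both families linearly independent.
If $r=2$, each of the two families is jointly diagonal (Cohen and Yu
\cite{CohenYu}). If $r=3$, at least one of them is jointly diagonal
(Chen and Yu \cite{ChenYu}). For $r=1$ the singular value
decomposition suffices. Two cases remain to be treated.

(i) {\it The $A_x$ are jointly diagonal.} Then
$L(v)=Q\,{\rm diag}(\ell_k(v))\,Q'$ for $v\in V$, with linear
functions $\ell_k$. By Eq.~(\ref{L}), the map
$v\mapsto(\ell_k(v)/\sqrt d)_k$ is an isometry, and it extends to a
unitary operator on $\mathbb{C}^d$. So there is an orthonormal basis
with $\ell_k(v)=\sqrt d\,\braket{e_k}{v}$ on $V$. For the clock
operators of this basis, $L'(v)=EQ^\dagger L(v)Q'^\dagger F$ on $V$.
The replacement multiplies $M$ by unitary operators on both sides, and
$M$ stays unitary.

(ii) {\it The $A_x$ are not jointly diagonal.} Then $r=d=3$ and the
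$B_x$ are jointly diagonal. We can write
\begin{equation}
M=\sum_mL(v_m)\otimes Q\ket{m}\bra{m}Q',
\label{controlled}
\end{equation}
where each $L(v_m)$ is unitary and the unit vectors $v_m$ span
$\mathbb{C}^3$. Take any three independent ones, say $v_1,v_2,v_3$,
and put
\begin{equation}
X=L(v_1)^\dagger L(v_2),\qquad Y=L(v_1)^\dagger L(v_3).
\end{equation}
The unitary matrices $X$ and $Y$ do not commute, since otherwise
$L(V)$ would be jointly diagonal. In particular, neither is a scalar.
Because $\bra{a}L(v)^\dagger L(v')\ket{a}=\braket{v}{v'}$, the
matrices $X$, $Y$ and $X^\dagger Y$ have constant diagonals, equal to
$\braket{v_1}{v_2}$, $\braket{v_1}{v_3}$ and $\braket{v_2}{v_3}$. We
show that these three numbers vanish.

A nonscalar $3\times3$ unitary matrix with constant diagonal becomes
circulant after conjugation by a diagonal unitary matrix. Indeed,
suppose first that it has three distinct eigenvalues, with
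eigenvectors $f_k$. The numbers $|\braket{a}{f_k}|^2$ are the
barycentric coordinates of the diagonal entry in the triangle of
eigenvalues. They do not depend on $a$, and hence equal $1/3$. A
$3\times3$ unitary matrix with entries of equal modulus is the Fourier
matrix, up to phases of rows and columns and the order of the columns,
which gives the claim. If instead an eigenvalue is repeated, the
matrix is $\lambda I+\mu\ket{f}\bra{f}$ with $\mu\ne0$. The entries of
$f$ then have equal moduli, and the claim follows again.

We can therefore write
\begin{equation}
X=x_0I+x_1S+x_2S^\dagger,\qquad Y=y_0I+y_1T+y_2T^\dagger,
\end{equation}
where $S$ and $T$ send $\ket{a}$ to a phase times $\ket{a+1}$,
$S^3=T^3=I$, and indices are taken modulo $3$. Let
$S^\dagger T={\rm diag}(\lambda_a)$. The diagonal entries of
$X^\dagger Y$ are
\begin{equation}
x_0^*y_0+\alpha\lambda_a+\beta\lambda_{a-1}^*,\qquad
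\alpha=x_1^*y_1,\quad\beta=x_2^*y_2 .
\label{diag}
\end{equation}
They are equal, so the differences $\delta_a=\lambda_{a+1}-\lambda_a$
obey $\alpha\delta_a=-\beta\delta_{a-1}^*$. Not all $\delta_a$ vanish,
since otherwise $T\propto S$ and $X$ would commute with $Y$. Summing
moduli gives $|\alpha|=|\beta|$. If this value were nonzero, using the
relation twice would give $\delta_{a+1}=\delta_{a-1}$ for all $a$. The
$\delta_a$ would then be equal, and would vanish because their sum is
zero. Hence $\alpha=\beta=0$.

Exchanging $X$ and $Y$ if necessary, we have $x_1=0$. Since $X$ and
$Y$ are not scalars, it follows in turn that $x_2\ne0$, $y_2=0$ and
$y_1\ne0$. Unitarity requires $x_0^*x_1+x_1^*x_2+x_2^*x_0=0$, and the
same for $Y$. Thus $x_0=y_0=0$, and the entries (\ref{diag}) vanish as
well.

Every independent triple among the $v_m$ is therefore orthonormal. If
some $v_m$ has a nonzero component along $v_1$, then $v_m,v_2,v_3$ are
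independent, so $v_m$ is parallel to $v_1$. The same holds for $v_2$
and $v_3$. Take $\{\ket{e_k}\}$ to be the Fourier transform of the
basis $v_1,v_2,v_3$. Then $|\braket{e_k}{v_m}|^2=1/3$ for all $k,m$,
and each $L'(v_m)$ is unitary by Eq.~(\ref{Lprime}). Replacing $L$ by
$L'$ in Eq.~(\ref{controlled}) leaves $M$ unitary.

{\it In both cases the player can change to clock operators without
violating the distinguishability condition.}

\medskip
{\bf Entangled states and pure strategies:} Suppose that each player
has $d_j\le3$ or $r_j\le2$. Starting from any operators that satisfy
Eq.~(\ref{dist}), we make the above replacement for one player after
another. When all players use clock operators, Eq.~(\ref{Lprime})
shows that $M$ is a diagonal matrix multiplied by unitary matrices on
both sides. The diagonal entries are $\sqrt D$ times the amplitudes of
$\ket{\Psi}$ in the clock bases. So $M$ is unitary exactly when
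Eq.~(\ref{flat}) holds in these bases. {\it This proves (B), and shows
that flat states are proper in all dimensions.}

We next construct proper states that are not flat. Let $d\ge4$ and
$N\ge3$. Consider the $d$-dimensional algebra
${\cal A}=M_2(\mathbb{C})\oplus\mathbb{C}^{d-4}$, with the trace
$\tau(A\oplus\lambda)=(2\Tr A+\sum_m\lambda_m)/d$ and the inner
product $\tau(A^\dagger B)$. It has an orthonormal basis of unitary
elements,
\begin{equation}
U_a=\frac1{\sqrt2}
\begin{pmatrix}1&\omega^a\\ \omega^{2a}&-\omega^{3a}\end{pmatrix}
\oplus\big(\omega^{4a},\ldots,\omega^{(d-1)a}\big),
\qquad a=0,\ldots,d-1,
\end{equation}
because $\tau(U_a^\dagger U_b)=d^{-1}\sum_{m=0}^{d-1}\omega^{m(b-a)}
=\delta_{ab}$. Such bases exist in all finite-dimensional
$C^*$-algebras, by a theorem of Crann, Kribs and Pereira \cite{CKP}.
Let each player hold the Hilbert space ${\cal A}$, and let $\hat u^a$
be left multiplication by $U_a$. Every unitary element $\Psi$ of
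${\cal A}^{\otimes N}$ is then proper, since
$\tau(\Psi^\dagger U_{\vec a}^\dagger U_{\vec b}\Psi)
=\tau(U_{\vec a}^\dagger U_{\vec b})=\delta_{\vec a\vec b}$, where
$U_{\vec a}=U_{a_1}\otimes\cdots\otimes U_{a_N}$.

Choose a Hermitian orthonormal basis
$\alpha_0=I,\alpha_1,\ldots,\alpha_{d-1}$ of ${\cal A}$, and write
$\ket{x}$ for the vector $\alpha_x$. Our states are
\begin{equation}
\Psi_\epsilon=e^{i\epsilon H},\qquad
H=\sum_{j=2}^N\sum_{x\ge1}\alpha_x^{(1)}\alpha_x^{(j)},
\label{psieps}
\end{equation}
where the superscript indicates the player. Expanding the exponential
gives
\begin{equation}
\ket{\Psi_\epsilon}=\ket{0\ldots0}
+i\epsilon\sum_{j\ge2}\sum_{x\ge1}\ket{x}_1\ket{x}_j
+\epsilon^2\ket{\chi}+O(\epsilon^3),\qquad\chi=-H^2/2,
\label{expand}
\end{equation}
with the unwritten systems in $\ket0$. For each player $j$, the
vectors ${}_j\braket{0}{\Psi_\epsilon}$ and
${}_j\braket{x}{\Psi_\epsilon}/\epsilon$ $(x\ge1)$ tend to linearly
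independent limits. Hence $\Psi_\epsilon$ has full local rank for
small $\epsilon>0$.

Let $\chi_3$ be the component of $\chi$ in which the first three
indices are nonzero. Its amplitude on $\ket{xyz0\ldots0}$ is
$-{\rm Re}\,\tau(\alpha_x\alpha_y\alpha_z)$, and its other amplitudes
vanish. The sum $\sum_{y\ge0}\alpha_y^\dagger\alpha_y$ is the same for
all orthonormal bases, so it equals $\sum_aU_a^\dagger U_a=dI$. Thus
$\sum_{y\ge1}\alpha_y^2=(d-1)I$, and Parseval's identity gives
\begin{equation}
\sum_{x,y,z\ge1}|\tau(\alpha_x\alpha_y\alpha_z)|^2
=\sum_{y,z\ge1}\big[\tau(\alpha_y^2\alpha_z^2)-\delta_{yz}\big]
=(d-1)(d-2).
\end{equation}
Since ${\cal A}$ is not commutative, some traceless element
$[\alpha_y,\alpha_z]$ is nonzero. Then
$\tau(\alpha_x[\alpha_y,\alpha_z])
=2i\,{\rm Im}\,\tau(\alpha_x\alpha_y\alpha_z)$ is nonzero for some
$x\ge1$. Consequently
\begin{equation}
\|\chi_3\|^2<(d-1)(d-2).
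\label{small}
\end{equation}

We show that flatness would force the opposite inequality. Suppose
that $\Psi_\epsilon$ is flat along a sequence $\epsilon\to0$, in bases
that may depend on $\epsilon$. By compactness we may assume that these
bases converge. Put $a_x^{(j)}(k)=\sqrt d\,\braket{e_k^{(j)}}{x}$. For
each $j$ these functions of $k$ are orthonormal with respect to the
uniform average $\langle\cdot\rangle$, which also defines the norms of
functions below. In the limit, flatness gives
$\prod_j|a_0^{(j)}(k_j)|=1$, so that $|a_0^{(j)}|=1$. The ratios
$b_x^{(j)}=a_x^{(j)}/a_0^{(j)}$ are therefore well defined and bounded
for small $\epsilon$. Their limits, for $x\ge1$, form an orthonormal
basis of the functions with zero mean.

By Eq.~(\ref{expand}), the amplitudes multiplied by $\sqrt D$ are
$\prod_ja_0^{(j)}\,[1+i\epsilon h+\epsilon^2g+O(\epsilon^3)]$, where
\begin{equation}
h=\sum_{j\ge2}h_j,\qquad
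h_j=\sum_{x\ge1}b_x^{(1)}(k_1)\,b_x^{(j)}(k_j),\qquad
g=\sum_{\vec x}\chi_{\vec x}\prod_jb_{x_j}^{(j)}(k_j).
\end{equation}
They have modulus one. Taking the logarithm of the modulus, we obtain
\begin{equation}
\sum_j\log|a_0^{(j)}(k_j)|
+{\rm Re}\Big[i\epsilon h+\epsilon^2\big(g+\tfrac12h^2\big)\Big]
=O(\epsilon^3).
\label{log}
\end{equation}
Let $P_j$ subtract from a function its average over $k_j$. This
orthogonal projection annihilates every function that does not depend
on $k_j$. First apply $P_1P_j$ to Eq.~(\ref{log}), divide by
$\epsilon$ and take the limit. This shows that the limit of $h_j$ is
real. Next apply $P=P_1P_2P_3$. It removes exactly the logarithms,
$h$, and all terms of $h^2/2$ other than $h_2h_3$. Dividing by
$\epsilon^2$, we find in the limit
\begin{equation}
P(h_2h_3)=-{\rm Re}\,Pg,\qquad\mbox{and so}\qquad
\|P(h_2h_3)\|\le\|Pg\|=\|\chi_3\| .
\label{bound}
\end{equation}

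To evaluate the left side, fix a real orthonormal basis
$\beta_1,\ldots,\beta_{d-1}$ of the functions with zero mean. The
limiting functions can be expanded as
$h_2=\sum_ys_y(k_1)\beta_y(k_2)$ and
$h_3=\sum_zt_z(k_1)\beta_z(k_3)$. Each of $\{s_y\}$ and $\{t_z\}$ is a
unitary transform of $\{b_x^{(1)}\}_{x\ge1}$, and so is an orthonormal
basis of the functions with zero mean. Both are real, because $h_2$
and $h_3$ are real. Hence $\sum_ys_y(k)^2=\sum_zt_z(k)^2=d-1$ for
every $k$, and
\begin{equation}
\|P(h_2h_3)\|^2
=\sum_{y,z}\big[\langle s_y^2t_z^2\rangle-\langle s_yt_z\rangle^2\big]
=(d-1)^2-(d-1)=(d-1)(d-2).
\end{equation}
Together with Eq.~(\ref{bound}), this contradicts Eq.~(\ref{small}).
{\it Therefore $\Psi_\epsilon$ is not flat for any sufficiently small
$\epsilon>0$.} For $d=4$ we may take the $\alpha_x$ to be the Pauli
matrices. Then $\Psi_\epsilon$ is the gate generated by a Heisenberg
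coupling of the first qubit to the others, and it is complete by
Eq.~(\ref{unitary}). {\it This proves (C).}

\medskip
{\bf The conditions as a benchmark:} Beyond two strategies, a
comparison between a quantum game and a classical one has to specify
which classical game is reproduced. The following cases illustrate
this.

(a) A flat state of qutrits with full local rank is proper, but it is
never complete. The failure observed in Ref.~\cite{BL2} therefore
cannot be repaired by another state of full local rank, by
noncommuting operators or by another measurement. The players can
still reproduce mixed strategies by choosing among their operators at
random.

(b) Even the pure strategies can fail for two players, in contrast to
the case of qubits. Let both have $d$ strategies and share a state of
Schmidt rank two, and let $\lambda$ be the largest eigenvalue of
$\rho_1$. {\it The state is proper if and only if
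$\lambda\ge\lceil d/2\rceil/d$.} By (B) we need only examine
$d\times d$ matrices of rank two with entries of modulus one. Rephase
the columns so that the first row consists of ones, and let $z$ be an
independent row. Every row has entries $\alpha+\beta z_l$. If $z$
takes at least three values, then $|\alpha+\beta z_l|=1$ forces
$\alpha\beta=0$, and the rows fall into two parallel classes.
Otherwise the columns do. One class has at least $\lceil d/2\rceil$
members, which gives the bound. Conversely, take $\lceil d/2\rceil$
rows of ones and let the other rows be $z_l=e^{2\pi ilt/d}$. As $t$
goes from $1$ to $0$, $\lambda$ takes all values from
$\lceil d/2\rceil/d$ to $1$. In particular, a Bell pair cannot be used
with an odd number of strategies, although every two-qutrit state can
be encoded if the parties coordinate \cite{EKW}.

(c) The rank assumption in (A) cannot be dropped. For any $d$, take
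the flat state whose amplitudes are all positive except for a minus
sign at $k_1=\cdots=k_N=0$. Each $\rho_j$ has rank two and is
supported on the span of $\ket{e_0}$ and $\sum_{k\ne0}\ket{e_k}$. If
$\sum_a|c_a|^2=1$ and $|\sum_ac_a|=1$, then $\sum_ac_a\hat Z^a$ is an
isometry on this support, and its restriction extends to a unitary
operator. For given $|c_a|^2=p(a)$, the quantity $|\sum_ac_a|^2$ has
average one over the phases, and so takes the value one. This
entangled state is thus complete for every $d$.

\medskip
{\bf Conclusion:} We have extended the necessary and sufficient
condition of Ref.~\cite{SOI} to games with any number of strategies.
With a state of full local rank, unitary operators reproduce the pure
and mixed classical strategies only for two, four or eight strategies
per player, and (A) identifies the states that can be used.
Hurwitz--Radon matrices have served before as a tool for constructing
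coordinated encodings \cite{PRT,EKW}, and quaternions and octonions
for computing payoffs in two-strategy games \cite{Landsburg,ABK}. Here
they are forced by reproducibility. If only the pure strategies are
required, then for $N\ge3$ players with $d$ strategies each, flatness
is necessary and sufficient exactly when $d\le3$. We have not
described all proper states for $d\ge4$, nor decided whether they must
be flat when $N=2$. The complete states of deficient local rank also
remain to be classified.

\end{document}
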